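\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\K}{\mathbb K}
\newcommand{\f}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ot}{\otimes}
\newcommand{\h}{\hbar}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Br}{\mathsf B}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\swapnumbers
\newtheorem{mainthm}[subsection]{Main Theorem}
\newtheorem{maincor}[subsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{fact}[subsubsection]{Fact}

\begin{document}

\title{Quantum groups and the formality theorem for Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
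We prove that the Etingof--Kazhdan quantization of an arbitrary finite-dimensional formal Poisson group coincides, as an algebra, with its Kontsevich--Tamarkin quantization, provided both are built from the same even associator. This gives a Duflo isomorphism for all formal quantum groups.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Two quantizations of a Poisson group}
Let $\K$ be a field of characteristic zero and $R=\K[[\h]]$. Let $X$ be a formal disk or a smooth affine variety over $\K$, with algebra of functions $\f$ and algebra of polyvector fields $T=\wedge^\bullet_\f\Der\f$. Kontsevich's formality theorem \cite{Ko} gives a bijection
\begin{equation}\label{K}
\{\text{Poisson structures }\pi\in\h T^2[[\h]]\}/\text{gauge}\ \longrightarrow\
\{\text{star products on }\f[[\h]]\}/\text{gauge}.
\end{equation}
Tamarkin \cite{Ta1} deduced formality from the existence of universal quantizations of Lie bialgebras, due to Etingof and Kazhdan \cite{EK1,EK2}. Every universal quantization $Q$ thus determines a bijection (\ref{K}). We denote it by $\cK_Q$ and recall it in \S4.

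Suppose that $X$ is a \emph{Poisson group}: the commutative $R$-algebra $\f[[\h]]$ is a Hopf algebra (a topological one if $X$ is a disk), and $\pi\in\h T^2[[\h]]$ is a multiplicative Poisson structure. Its Lie algebra $\fa$ is a Lie bialgebra over $R$ with cobracket divisible by $\h$. The main examples are:
\begin{itemize}
\item[(a)] the formal group of any finite-dimensional Lie bialgebra, with the cobracket multiplied by $\h$;
\item[(b)] an affine algebraic Poisson group, with the bivector multiplied by $\h$;
\item[(c)] the polynomial algebra $\f=\odot^\bullet V$ of a finite-dimensional Lie bialgebra $V=(\fa/\h\fa)^*$, with both operations multiplied by $\h$, as in Merkulov's paper \cite{Me}.
\end{itemize}
A \emph{$Q$-quantization} of $X$ is a topologically free Hopf $R$-algebra $B$, equal to the Hopf algebra $\f$ modulo $\h$, together with a Hopf pairing $B\ot Q(\fa)\to R$ which deforms the pairing of $\f$ with $U(\fa/\h\fa)$. For a formal group it is simply $Q(\fa)^*$. For algebraic groups see \cite{EK3}.

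A Poisson group therefore has two quantizations, $B$ and $\cK_Q(\pi)$. Each is governed by its own formality theorem \cite{Ko,Me}. The universal choices on the bialgebra side are classified by Drinfeld associators \cite{MW}, and both theorems can be derived from the formality of the little disks operad \cite{Ta2}. These results do not compare the two algebras. The difficulty is that (\ref{K}) is not functorial for Poisson maps. Even a zero of $\pi$ need not give a character of the star product \cite{Wi}, so neither the coproduct nor the counit of $\f[[\h]]$ passes to $\cK_Q(\pi)$ for a general reason. For abelian $\fa$, that is, for linear $\pi$, Kontsevich identified his star product with the enveloping algebra \cite[\S8.3]{Ko}. Halbout \cite{Ha} and Esposito--de Kleijn \cite{EdK} related formality maps to twists and triangular structures.

Call $Q$ \emph{even} if it commutes with passing to the coopposite (\S\ref{even}). Even associators exist over $\mathbb Q$ \cite{Dr2}, and their Etingof--Kazhdan quantizations are even by a theorem of Enriquez and Halbout \cite{EH}.

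\begin{mainthm}\label{main}
Let $Q$ be an even universal quantization of Lie bialgebras. Let $(X,\pi)$ be a Poisson group with $H^0_{dR}(X)=\K$ and $H^1_{dR}(X)=H^2_{dR}(X)=0$. Then every $Q$-quantization $B$ of $X$ is isomorphic to $\cK_Q(\pi)$ as an $R$-algebra, by an isomorphism which is the identity modulo $\h$.
\end{mainthm}

The hypothesis on $X$ always holds in cases (a) and (c), so the theorem covers every finite-dimensional Lie bialgebra. In case (b) it holds for connected semisimple groups and for unipotent groups. In particular, the quantized function algebra of a complex semisimple group, dual to the Drinfeld--Jimbo algebra \cite{EK4}, is the algebra which the formality theorem attaches to the standard Poisson structure.

The first corollary extends the Duflo isomorphism \cite{Du}, and its cohomological form \cite{Ko,PT}, from enveloping algebras to quantum groups.

\begin{maincor}\label{duflo}
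In the situation of Theorem \ref{main}, the Hochschild cohomology $HH^\bullet(B,B)$ and the Poisson cohomology $H^\bullet(T[[\h]],[\pi,\cdot\,])$ are isomorphic Gerstenhaber $R$-algebras. In particular, the center of $B$ is isomorphic to the algebra of Casimir functions of $\pi$.
\end{maincor}

\begin{maincor}\label{class}
{\rm(i)} Two quantum groups as in Theorem \ref{main} are isomorphic as $R$-algebras if and only if the corresponding Poisson $R$-algebras are isomorphic.

{\rm(ii)} Let $Q$ be even. A star product $\cK_Q(\pi)$ on a formal disk admits a topological Hopf algebra structure if and only if $\pi$ is multiplicative for some formal group structure over $R$.
\end{maincor}

The theorem concerns Tamarkin's formality maps. We do not prove the same statement for Kontsevich's integral formula, or for quantizations which are not even. Nor do we settle the main remaining problem on universal quantizations, the vanishing of the obstruction group $H^1(\mathsf{GC}_2)$ (see \cite{MW}).

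\subsection{An outline of the proof of the Main Theorem}
We use the left and right translations of $X$ in place of its multiplication.

\subsubsection{}
The bar construction of the Hochschild complex of $\f$ is a bialgebra, hence equals $Q(L)$ for a Lie bialgebra $L$. The map $\cK_Q$ comes from a quasi-isomorphism between $T$ and a Gerstenhaber algebra $\G(L)$ attached to $L$. We follow the version of this construction due to Dolgushev, Tamarkin and Tsygan \cite{DTT}, which is natural in $\f$. We need its compatibility with reflections and with twisting, so we give the proofs in \S\S2--4.

\subsubsection{}
Put $\fg=\fa\oplus\fa^{\cop}$. The translations of $B$ define a bialgebra map $Q(\fg)\to Q(L)$, hence a Lie bialgebra map $\fg\to L$. Dequantizing a map of this kind is an idea of Halbout \cite{Ha}. We encode the product of $B$ and this map in one Maurer--Cartan element, and we encode $\pi$ and the classical translations in another.

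\subsubsection{}
The two elements agree modulo $\h$. Both are invariant under an involution $\sigma$ which combines inversion in $X$ with reversal of products. Their difference is measured by a cohomology group which is nonzero in general. As in Cartan's argument for invariant forms on a symmetric space, $\sigma$ acts on this group by $-1$. So the two elements are gauge equivalent (\S5).

\subsection{Some notation}
We use the Koszul sign rule, and differentials have degree $+1$. All $R$-modules are topologically free, and tensor constructions over $R$ are $\h$-adically completed. The symmetric algebra is denoted by $S$. For a Lie bialgebra $L$ with cobracket $\delta$ we write $L^{\cop}$ for $(L,-\delta)$. Gerstenhaber algebras have a bracket of degree $-1$ and need not have a unit. Their Maurer--Cartan elements have degree $2$, and gauge transformations are exponentials of elements of degree $1$ divisible by $\h$.

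\section{Universal quantizations of conilpotent Lie bialgebras}

\subsection{Universal quantizations}
A \emph{universal operation} $S(L)^{\ot a}\to S(L)^{\ot b}$ is a formal series, with coefficients in $\K$, of maps built from the bracket, the cobracket and permutations. It has \emph{order} $\geq c$ if every term contains at least $c$ cobrackets.

A \emph{universal quantization} $Q$ is a pair of universal operations $m,\Delta$ which make $S(L)$, with its standard unit and counit, into a bialgebra $Q(L)$, subject to two conditions. Modulo order $1$, $Q(L)$ is $U(L)$, identified with $S(L)$ by symmetrization. Modulo order $2$, $\Delta-\Delta^{\op}=\delta$ on $L$.

A graded Lie bialgebra is \emph{conilpotent} if each element is killed by all sufficiently long iterated cobrackets. For bialgebras one uses the reduced coproduct. Over $R$ we ask this modulo each power of $\h$. The cocycle identity allows one to apply all cobrackets in a term before all brackets, without changing their number. Hence universal operations converge on conilpotent Lie bialgebras.

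\begin{fact}\label{deq}
Every conilpotent graded bialgebra over $\K$, and every quantized universal enveloping algebra over $R$, is isomorphic to $Q(L)$ for a conilpotent Lie bialgebra $L$.
\end{fact}

This is the dequantization theorem of \cite{EK2}, proved for all $Q$ in \cite{EE}. Its conilpotent form is the one used in Tamarkin's proof of formality \cite{Ta1,Hi,Ha}. It follows from the other form by applying Drinfeld's duality \cite[\S7]{Dr1} to the Rees algebra of the coradical filtration.

\begin{lemma}\label{ff}
Let $L,L'$ be conilpotent. Every bialgebra morphism $Q(L)\to Q(L')$ is induced by a unique Lie bialgebra morphism $L\to L'$. Every biderivation of $Q(L)$ is induced by a unique biderivation of $L$.
\end{lemma}

\begin{proof}
We follow the successive approximation of \cite{EE}. Call a universal operation \emph{internal} if it commutes with all bialgebra morphisms $Q(L)\to Q(L')$. Internal operations include $m$ and $\Delta$. They are closed under composition, tensor products and convergent sums.

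The convolution logarithm $e$ of the identity is internal, and modulo order $1$ it is the projection $S(L)\to L$. Modulo order $1$, the operation $\frac1{n!}e^{\ot n}\Delta^{(n)}$ is the map $S(L)\to S^nL\subset L^{\ot n}$, the symmetrized product is $L^{\ot n}\to S^nL$, and the commutator is the bracket of $L$. Modulo order $2$, the operation $e^{\ot2}(\Delta-\Delta^{\op})e$ is $\delta$.

Thus each universal operation of order $\geq c$ agrees with an internal one modulo order $c+1$. By iteration, all universal operations are internal. Applied to the projection onto $L$, the bracket, the cobracket and the commutative product of $S(L)$, this gives the first claim. The argument works over any graded commutative base ring. Over the dual numbers it gives the second claim.
\end{proof}

The kernel of $\delta$ is a Lie subalgebra, and $Q(\ker\delta)=U(\ker\delta)$. Its elements are therefore primitive in $Q(L)$, and their commutators are their brackets in $L$.

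\begin{lemma}\label{inner}
Let $z=[x,y]$ with $x,y\in\ker\delta$. The biderivation of $Q(L)$ induced by $\ad z$ is the commutator with $z$.
\end{lemma}

\begin{proof}
Write $\widehat D$ for the biderivation induced by $D$, and $a_y$ for the commutator with $y$. By Lemma \ref{ff}, $a_y=\widehat D$ for some $D$, and $Dx=[y,x]$. Since $\widehat{\ad x}$ is a derivation of the product, $[\widehat{\ad x},a_y]=a_z$. Since $D$ is a derivation of the bracket, $[\ad x,D]=\ad z$. Hence $a_z=\widehat{\ad z}$.
\end{proof}

\subsection{Even quantizations}\label{even}
Put $Q^-(L)=Q(L^{\cop})^{\cop}$. We call $Q$ \emph{even} if there is a universal isomorphism $u:Q^-\to Q$ equal to the identity modulo order $1$.

Let a bar denote the substitution $\delta\mapsto-\delta$. Replacing $u$ by $(u\bar u)^{-1/2}u$, we get $\bar u=u^{-1}$. Transporting $Q$ along $u^{-1/2}$ then gives an isomorphic quantization with
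\begin{equation}\label{strict}
Q(L^{\cop})=Q(L)^{\cop}.
\end{equation}
We assume (\ref{strict}) from now on.

\begin{lemma}\label{sum}
Let $\fa$ be a Lie bialgebra of finite rank over $R$ with cobracket divisible by $\h$. Put $H=Q(\fa)$ and $\fg=\fa\oplus\fa^{\cop}$. Then $Q(\fg)\simeq H\ot H^{\cop}$, and the flip of the tensor factors is induced by the map $s:\fg\to\fg^{\cop}$, $s(x,y)=(y,x)$.
\end{lemma}

\begin{proof}
Write $H\ot H^{\cop}=Q(\fg')$. By Lemma \ref{ff}, the inclusions of the two factors give a Lie coalgebra map $\fg\to\fg'$, and the two projections give a Lie algebra map $\fg'\to\fg$. Their composite on $\fg$ is the identity. Modulo $\h$ both are isomorphisms, because $\fg'/\h\fg'$ is the space of primitive elements of $U(\fa/\h\fa)^{\ot2}$. So they are mutually inverse isomorphisms of Lie bialgebras. The flip exchanges the two inclusions, hence is induced by $s$.
\end{proof}

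\section{Gerstenhaber algebra of a Lie bialgebra}

\subsection{The functor $\G$}
For a graded Lie bialgebra $L$ put $\G(L)=S^{\geq1}(L[-1])$. Extend the bracket of $L$ by the Leibniz rule. Extend $\frac12\delta$, with the sign of the cobar construction, to a derivation $d_\delta$. The Lie bialgebra axioms say that $\G(L)$ is a dg Gerstenhaber algebra. If $\nu\in\ker\delta$ has degree $1$ in $L$ and $[\nu,\nu]=0$, we write $\G(L)_\nu$ for the same algebra with differential $d_\delta+[\nu,\cdot\,]$.

A \emph{reflection} of $L$ is an involutive isomorphism $\sigma:L\to L^{\cop}$. A \emph{reflection} of a dg Gerstenhaber algebra is an involution $\sigma$ which preserves the differential and the bracket and satisfies $\sigma(ab)=-\sigma(a)\sigma(b)$. A reflection of $L$ induces one of $\G(L)$ by
\[
\sigma(x_1\cdots x_n)=(-1)^{n-1}\sigma(x_1)\cdots\sigma(x_n).
\]

\subsection{Actions as Maurer--Cartan elements}\label{MC}
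Let $\fg$ be a Lie bialgebra of finite rank over $R$, concentrated in degree $0$, with dual bases $e_i$ and $e^i$. The Chevalley--Eilenberg algebra $\wedge^\bullet\fg^*$ is a dg Gerstenhaber algebra whose bracket comes from the cobracket of $\fg$. For any dg Gerstenhaber $R$-algebra $A$ we obtain a dg Gerstenhaber algebra
\[
\fk(A)=\wedge^\bullet\fg^*\ot A .
\]
The augmentation $\epsilon:\fk(A)\to A$ is a morphism.

Consider $c=\sum e^i\ot e_i\in\fk(\G(\fg))$. The expression $dc+\frac12[c,c]$ has two components. The one in $\wedge^2\fg^*\ot\fg$ vanishes by the definition of the Chevalley--Eilenberg differential. The one in $\fg^*\ot\wedge^2\fg$ vanishes when the bracket of $\fg^*$ is the appropriate multiple of $\delta^*$, and we normalize it so. Thus $c$ is a Maurer--Cartan element.

Consequently, let $\gamma\in A$ be a Maurer--Cartan element and $\psi:\G(\fg)\to(A,d+[\gamma,\cdot\,])$ a morphism of dg Gerstenhaber algebras. Then
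\begin{equation}\label{xi}
1\ot\gamma+\sum e^i\ot\psi(e_i)
\end{equation}
is a Maurer--Cartan element of $\fk(A)$.

A reflection $s$ of $\fg$ acts on $\wedge^\bullet\fg^*$ as a dg algebra automorphism which changes the sign of the bracket. If $\sigma$ is a reflection of $A$, then $s\ot\sigma$ is a reflection of $\fk(A)$, again denoted by $\sigma$. Its invariants $\fk(A)^\sigma$ form a shifted dg Lie algebra. The element (\ref{xi}) is invariant if $\sigma\gamma=\gamma$ and $\sigma\psi=\psi s$ on $\fg$.

\section{The Hochschild complex and a Lie bialgebra $L$}

\subsection{The brace bialgebra}
Let $C^n$ be the space of $n$-linear operations on $\f$, continuous ones if $X$ is a disk, and put $C=\bigoplus_{n\geq0}C^n$. Let $\mu\in C^2$ be the product of $\f$. The Hochschild--Kostant--Rosenberg theorem identifies $H^\bullet(C,[\mu,\cdot\,])$ with $T$.

The tensor coalgebra $\Br=\bigoplus_{n\geq0}(C[1])^{\ot n}$ is a conilpotent bialgebra \cite{GJ,GV}. Let $p:\Br\to C[1]$ be the projection. The product is the unital coalgebra map for which
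\[
p\big(x\cdot(y_1\ot\dots\ot y_n)\big)=x\{y_1,\dots,y_n\},
\]
and $p(w\cdot w')=0$ if $w$ has length $\geq2$. Here the brace is the sum of all order-preserving insertions of the $y_i$ into $x$.

For an associative $\nu\in C^2[[\h]]$, the commutator with $\nu$ is the bar differential of the Hochschild complex of $(\f[[\h]],\nu)$. Indeed, $p[\nu,x]$ is the Hochschild differential of $x$, the element $p[\nu,x\ot y]=\nu\{x,y\}$ is the cup product up to the usual sign, and $p[\nu,\cdot\,]$ vanishes on longer words.

Let $r$ be the reversal of tensors in $\f[1]$. For $x\in C^n$ put $\tau x=(-1)^{n-1}x\circ r$. Then $\tau$ is $-1$ on $C^0$ and $+1$ on $C^1$, and $\tau\nu=\nu^{\op}$ on $C^2$. It carries braces to braces with the order of the inserted arguments reversed. Applying $\tau$ to each letter and reversing words therefore gives an involutive bialgebra isomorphism $\tau:\Br\to\Br^{\cop}$.

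\subsection{Dequantization of the brace bialgebra}
By Fact \ref{deq}, $\Br=Q(L)$ for a conilpotent graded Lie bialgebra $L$. By Lemma \ref{ff} and (\ref{strict}), automorphisms of $\f$ act on $L$, and $\tau$ restricts to a reflection of $L$ commuting with them. The map $p:L\to C[1]$ is equivariant for both.

\begin{lemma}[cf.\ \cite{Ta1,Hi}]\label{cofree}
{\rm(i)} The map $p$ identifies $L$ with the cofree conilpotent Lie coalgebra on $C[1]$, and $\ker\delta$ with the Lie algebra $C[1]$.

{\rm(ii)} For associative $\nu\in C^2[[\h]]$, the biderivation $\ad\nu$ of $L[[\h]]$ induces the commutator with $\nu$ on $\Br[[\h]]$.

{\rm(iii)} The inclusion $(C[[\h]],[\nu,\cdot\,])\to\G(L[[\h]])_\nu$ preserves brackets and induces an isomorphism of Gerstenhaber algebras in cohomology.
\end{lemma}

\begin{proof}
(i) Let $F_1L=\ker\delta\subset F_2L\subset\cdots$ be the coradical filtration. The cocycle identity gives $[F_i,F_j]\subset F_{i+j-1}$. So $\operatorname{gr}L$ has zero bracket, and $\operatorname{gr}Q(L)=Q(\operatorname{gr}L)$ for the induced filtration.

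The product and coproduct of $Q(\operatorname{gr}L)$ are those of $S(\operatorname{gr}L)$ plus terms raising the symmetric degree. Hence its primitive elements are $\operatorname{gr}_1L$, and its indecomposables form the Lie coalgebra $\operatorname{gr}L$. By the first statement the induced filtration of $\Br$ is the coradical one, that is, the filtration by length. So $Q(\operatorname{gr}L)$ is the shuffle bialgebra of $C[1]$, whose indecomposables form the cofree Lie coalgebra. This proves (i).

(ii) Every $\nu\in C^2$ equals $[\nu,\id]$, so Lemma \ref{inner} applies.

(iii) Reduce modulo $\h$ and filter by length. The first claim about cohomology then follows from the fact that the $d_\delta$-cohomology of a cofree Lie coalgebra is its space of cogenerators. It remains to compare products.

Let $w\in F_2L$ with $p(w)=0$. Operations of order $\geq2$ kill $w$, so its reduced coproduct is $\frac12\delta w$. Hence $w$, as an element of $\Br$, is the antisymmetric tensor $\frac12\delta w\in(C[1])^{\ot2}$. Take for this tensor the antisymmetrization of $a\ot b$, where $a,b$ are cocycles. Then
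\begin{equation}\label{cup}
d_\delta w+[\nu,w]=\pm\Big(a\cdot b-\tfrac12\big(a\cup b+(-1)^{|a||b|}b\cup a\big)\Big),
\end{equation}
where $a\cdot b$ is the product in $\G(L[[\h]])$.
\end{proof}

\subsection{The formality zigzag}
Put $P^0=\f[1]$ and $P^1=\Der\f$. These are subspaces of $C[1]$, of degrees $-1$ and $0$. For $j=0,1$ let $\Xi^j\subset L$ be spanned by the words in $P^0\oplus P^1$ with exactly $j$ letters from $P^1$. Put $\Xi=\Xi^0\oplus\Xi^1$ and $P^{-1}=\Xi^{-1}=0$. Let $\tau$ act on $T^j$ by $(-1)^{j-1}$; this is a reflection of $T$.

\begin{proposition}[cf.\ \cite{DTT}]\label{zigzag}
The subspace $\Xi$ is a Lie sub-bialgebra of $L$ stable under $\ad\mu$. The map $p$ and the inclusion extend to quasi-isomorphisms of dg Gerstenhaber algebras
\begin{equation}\label{zz}
T\ \overset{\alpha}{\longleftarrow}\ \G(\Xi)_\mu\ \overset{\beta}{\longrightarrow}\ \G(L)_\mu .
\end{equation}
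Both commute with $\tau$ and with automorphisms of $\f$, and $\alpha$ is surjective.
\end{proposition}

\begin{proof}
A word of length $n$ in $\Xi^j$ has degree $j-n$. The reflection $\tau$ acts on it by $(-1)^{n-1}(-1)^{n-j}=(-1)^{j-1}$. The space $C[1]$ lives in degrees $\geq-1$, and $\tau=-1$ in degree $-1$.

Let $x\in\Xi^i$ and $y\in\Xi^j$ have total length $n\geq3$. Then $p[x,y]$ has degree $i+j-n$, so it vanishes unless $i=j=1$ and $n=3$. In that case it has degree $-1$ and is $\tau$-invariant, so it vanishes too. Since $\tau\mu=\mu$, the same argument gives $p[\mu,x]=0$ when $x$ has length $\geq3$.

For $x,y$ of length one, $p[x,y]$ is the Schouten bracket and $[\mu,x]=0$. For $x$ of length two, $p[\mu,x]$ is given by the product in $T$, as in (\ref{cup}).

An element $x\in L$ lies in $\Xi^j$ exactly when $p(x)\in P^j$ and $\delta x\in\bigoplus_{a+b=j}\Xi^a\ot\Xi^b$. Induction on length, using the cocycle identity, now gives $[\Xi^i,\Xi^j]\subset\Xi^{i+j-1}$ and $[\mu,\Xi^j]\subset\Xi^j$. The same formulas for $p$, together with (\ref{cup}), show that $p$ extends to a surjective morphism $\alpha$.

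Grade $\G(\Xi)_\mu$ by the number $j$ of letters from $P^1$. Its parts $A$ and $E$ with $j=0$ and $j=1$ are the corresponding parts of the bar--cobar resolution of the square-zero extension $\f\oplus(\Der\f)[-1]$. So $A\to\f$ and $E\to(\Der\f)[-1]$ are quasi-isomorphisms.

For $j\geq1$ the $j$-th part is $S^j_{\K\oplus A}E$, and $E$ is a semifree module over $\K\oplus A$. Change the base along the quasi-isomorphism $\K\oplus A\to\K\oplus\f$. Then $E$ becomes a free resolution of the projective module $(\Der\f)[-1]$, and so is homotopy equivalent to it. Hence the $j$-th part has cohomology $T^j$, and $\alpha$ is a quasi-isomorphism.

By Lemma \ref{cofree}(iii), the map $\beta$ induces an algebra map $T\to H^\bullet(C,[\mu,\cdot\,])$ which is the identity on functions and vector fields. This is the Hochschild--Kostant--Rosenberg isomorphism. Equivariance is clear from the construction.
\end{proof}

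\subsection{The bijection $\cK_Q$}\label{KQ}
Quasi-isomorphisms of dg Lie algebras induce bijections on gauge classes of Maurer--Cartan elements divisible by $\h$ \cite{GM}. The bijection $\cK_Q$ is the one given by (\ref{zz}) and the inclusion $C\to\G(L)_\mu$.

Explicitly, a star product $\nu$ represents $\cK_Q(\pi)$ if there is a Maurer--Cartan element $\zeta_0\in\h\,\G(\Xi)_\mu[[\h]]$ such that $\alpha(\zeta_0)=\pi$ and $\beta(\zeta_0)$ is gauge equivalent to $\nu-\mu$. By construction $\cK_Q$ is natural for isomorphisms of $\f$.

\section{Comparison of quantizations via translations}

Let $X,\pi,\fa,B$ be as in Theorem \ref{main}, and let $H,\fg,s$ be as in Lemma \ref{sum}. Write $\fa_0,\fg_0$ for the reductions modulo $\h$, and $x^l$ for the left-invariant vector field of $x\in\fa$. The cobracket of $\fa$ is defined by $[\pi,x^l]=(d_\delta x)^l$, which fixes its normalization.

Let $\iota$ be the antipode of $\f$. It is an involutive algebra automorphism, so $\sigma=\tau\iota$ is a reflection of $L$ and of the three algebras in (\ref{zz}). In this section we extend these algebras to $R$ without changing the notation.

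\subsection{Normalization of the antipodes}
Let $\theta$ be an $R$-linear involution of $\f[[\h]]$ congruent to $\iota$ modulo $\h$. Then $u=\iota\theta$ satisfies $\iota u\iota=u^{-1}$, so $u^{1/2}\theta u^{-1/2}=\iota$.

Apply this first to the antipode of the commutative Hopf algebra $\f[[\h]]$. Here $u^{1/2}$ is the exponential of a vector field, so $\pi$ changes by a gauge transformation. We may thus assume that this antipode is $\iota$. Inversion is anti-Poisson, so $\sigma\pi=\pi$.

Next, the antipode $\mathsf S$ of $B$ satisfies $\mathsf S^2\equiv\id$ modulo $\h$. Hence $\theta=\mathsf S\,(\mathsf S^2)^{-1/2}$ is an involution which reverses both the product and the coproduct. Choose the identification $B=\f[[\h]]$ so that $\theta=\iota$. The product $\nu\in C^2[[\h]]$ of $B$ then satisfies $\sigma\nu=\nu$.

\subsection{The classical Maurer--Cartan element}
For $(x,y)\in\fg$ put $\rho_{cl}(x,y)=x^l+\iota y^l\iota$. Left- and right-invariant fields commute, and $\sigma\rho_{cl}=\rho_{cl}s$. Therefore $\rho_{cl}$ extends to a morphism $\G(\fg)\to(T,[\pi,\cdot\,])$. By \S\ref{MC},
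\[
\xi_{cl}=\pi+\sum e^i\ot\rho_{cl}(e_i)
\]
is a Maurer--Cartan element of $\fk(T)^\sigma$.

\subsection{The quantum Maurer--Cartan element}
For $a\in H$ put $\lambda(a)=(\id\ot\langle\,\cdot\,,a\rangle)\Delta_B$. This makes $B$ an $H$-module algebra. Since $\iota$ reverses the product of $B$, the operators $\iota\lambda(b)\iota$ make $B$ an $H^{\cop}$-module algebra. Since $\iota$ reverses the coproduct, the two actions commute by coassociativity. Thus $B$ is a module algebra over $Q(\fg)=H\ot H^{\cop}$, through
\[
\rho(a\ot b)=\lambda(a)\,\iota\lambda(b)\iota\ \in\ C^1[[\h]].
\]

\begin{lemma}\label{psi}
There is a Lie bialgebra map $\psi:\fg\to L[[\h]]$ such that
\[
[\nu,\psi(\fg)]=0,\qquad\sigma\psi=\psi s,\qquad\psi\equiv\rho_{cl}\pmod\h .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the counit and put $\bar\rho(a)=\rho(a)-\varepsilon(a)\id$. Since $Q(\fg)$ is conilpotent, there is a unique coalgebra map $f:Q(\fg)\to\Br[[\h]]$ with $pf=\bar\rho$. Identities between coalgebra maps into $\Br[[\h]]$, or between coderivations along $f$, can be checked after applying $p$.

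A $1$-cochain has only one input. Therefore
\[
p\big(f(a)f(b)\big)=\varepsilon(a)\bar\rho(b)+\varepsilon(b)\bar\rho(a)+\bar\rho(a)\bar\rho(b)=\bar\rho(ab),
\]
and $f$ is a bialgebra map. Next, in Sweedler's notation,
\[
p[\nu,f(a)]=\nu\circ\big(\rho(a_{(1)})\ot\rho(a_{(2)})\big)-\rho(a)\circ\nu=0,
\]
because $B$ is a module algebra. So $\nu$ commutes with the image of $f$. Finally $\iota\rho(a\ot b)\iota=\rho(b\ot a)$, so $f$ intertwines the flip with $\sigma$.

By Lemma \ref{ff}, $f$ is induced by a Lie bialgebra map $\psi$. The first identity follows from Lemma \ref{cofree}(ii), and the second from Lemma \ref{sum}. Modulo $\h$ every $x\in\fg$ is primitive, so $\psi(x)\equiv\rho(x)\equiv\rho_{cl}(x)$.
\end{proof}

By \S\ref{MC},
\[
\xi_q=(\nu-\mu)+\sum e^i\ot\psi(e_i)
\]
is a Maurer--Cartan element of $\fk(\G(L)_\mu)^\sigma$.

\subsection{A vanishing lemma}
Let $\fg_0$ act on polyvector fields through $\rho_{cl}$. In this subsection everything is over $\K$.

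\begin{lemma}\label{van}
For $i\leq2$ and all $j$, the involution $\sigma$ acts on $H^i(\fg_0,T^j)$ by $-1$.
\end{lemma}

\begin{proof}
The stabilizer of the unit of $X$ is the diagonal $\fa_0\subset\fg_0$. Restricting cochains to the diagonal and evaluating at the unit gives a map
\[
\mathrm{ev}:H^i(\fg_0,T^j)\longrightarrow H^i(\fa_0,\wedge^j\fa_0).
\]
The involution $s$ is trivial on the diagonal. On the fiber of $T^j$ at the unit, $\iota$ acts by $(-1)^j$ and $\tau$ by $(-1)^{j-1}$. Hence $\mathrm{ev}\circ\sigma=-\mathrm{ev}$, and it suffices to show that $\mathrm{ev}$ is injective.

Trivialize $T^j$ by right-invariant polyvector fields. The cohomology of the ideal $\fa_0\oplus0$ with coefficients in $T^j$ is then $H^\bullet_{dR}(X)\ot\wedge^j\fa_0$. By the hypothesis on $X$ and the Hochschild--Serre spectral sequence, inflation from the quotient $\fg_0/(\fa_0\oplus0)$ is an isomorphism
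\[
H^i(\fa_0,\wedge^j\fa_0)\longrightarrow H^i(\fg_0,T^j)
\]
for $i\leq2$. Its composite with $\mathrm{ev}$ is the identity.
\end{proof}

\subsection{Proof of Main Theorem \ref{main}}
Consider the morphisms of shifted dg Lie $R$-algebras
\[
\fk(T)^\sigma\ \overset{\alpha}{\longleftarrow}\ \fk(\G(\Xi)_\mu)^\sigma\ \overset{\beta}{\longrightarrow}\ \fk(\G(L)_\mu)^\sigma .
\]
Vector fields form a Lie subalgebra of $\Xi$ killed by $\delta$ and by $\ad\mu$. So, modulo $\h$, the element $\bar\xi=\sum e^i\ot\rho_{cl}(e_i)$ is a Maurer--Cartan element of the middle algebra. Its images are the reductions of $\xi_{cl}$ and $\xi_q$.

Reduce the three algebras modulo $\h$ and twist their differentials by $\bar\xi$. Then $\alpha$ and $\beta$ are quasi-isomorphisms. This follows from Proposition \ref{zigzag}, the finite filtration by the degree in $\wedge^\bullet\fg_0^*$, and the exactness of taking $\sigma$-invariants.

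The bracket of $\fg^*$ vanishes modulo $\h$. So the twisted complex on the left is the invariant part of the Chevalley--Eilenberg complex of $\fg_0$ with coefficients in $T$. By Lemma \ref{van}, the second cohomology of each of the three twisted complexes is
\begin{equation}\label{H2}
\bigoplus_{i+j=2}H^i(\fg_0,T^j)^\sigma=0 .
\end{equation}

We first lift $\xi_{cl}$. Since $\alpha$ is surjective, there is an element $\zeta\equiv\bar\xi$ of the middle algebra with $\alpha(\zeta)=\xi_{cl}$. Suppose that $\zeta$ satisfies the Maurer--Cartan equation modulo $\h^n$, where $n\geq1$. The coefficient of $\h^n$ in the error is a cocycle in the kernel of $\alpha$ modulo $\h$. This kernel is acyclic, so the error can be removed by adding an element of $\h^n\ker\alpha$. In the limit we get a Maurer--Cartan element $\zeta\equiv\bar\xi$ with $\alpha(\zeta)=\xi_{cl}$.

Now $\beta(\zeta)$ and $\xi_q$ are Maurer--Cartan elements of the algebra on the right, and they agree modulo $\h$. If they agree modulo $\h^n$, the coefficient of $\h^n$ in their difference is a $2$-cocycle of the twisted complex. By (\ref{H2}) it is a coboundary, so a gauge transformation $\exp(\h^nb)$ removes it. The product of these transformations converges. Hence $\beta(\zeta)$ is gauge equivalent to $\xi_q$.

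Finally apply the augmentation $\epsilon$ of \S\ref{MC}. The element $\zeta_0=\epsilon(\zeta)$ is a Maurer--Cartan element of $\G(\Xi)_\mu$ divisible by $\h$. It satisfies $\alpha(\zeta_0)=\pi$, and $\beta(\zeta_0)$ is gauge equivalent to $\nu-\mu$. By \S\ref{KQ}, the product $\nu$ represents $\cK_Q(\pi)$. \hfill$\Box$

\subsection{Proof of Corollary \ref{duflo}}
Twist (\ref{zz}) by $\zeta_0$. The resulting morphisms of dg Gerstenhaber $R$-algebras are quasi-isomorphisms, because they are so modulo $\h$. A gauge transformation acts on $\G(L)[[\h]]$ by an automorphism of Gerstenhaber algebras. It therefore identifies the twist of $\G(L)_\mu$ by $\beta(\zeta_0)$ with $\G(L[[\h]])_\nu$. By Lemma \ref{cofree}(iii), the cohomology of the latter is $HH^\bullet(B,B)=H^\bullet(C[[\h]],[\nu,\cdot\,])$. \hfill$\Box$

\subsection{Proof of Corollary \ref{class}}
(i) An isomorphism of either kind reduces modulo $\h$ to an isomorphism of the algebras of functions. By naturality of $\cK_Q$ we may assume that this reduction is the identity. The isomorphism is then a gauge transformation. The claim follows from Theorem \ref{main} and the bijectivity of $\cK_Q$.

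(ii) If $\pi$ is multiplicative, then $\cK_Q(\pi)\simeq Q(\fa)^*$ by Theorem \ref{main}. Conversely, let $B=\cK_Q(\pi)$ be a topological Hopf algebra. Its continuous dual is a quantized universal enveloping algebra, so it equals $Q(\fa)$ by Fact \ref{deq}. Let $\pi'$ be the multiplicative Poisson structure on the formal group of $\fa$. Theorem \ref{main} gives $\cK_Q(\pi')\simeq B$. As in (i), $\pi$ is isomorphic to $\pi'$, and hence is multiplicative for the transported group structure. \hfill$\Box$

\begin{thebibliography}{DTT}
\bibitem[DTT]{DTT} V.~Dolgushev, D.~Tamarkin and B.~Tsygan, \emph{The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is formal}, J. Noncommut. Geom. \textbf{1} (2007), 1--25.
\bibitem[Dr1]{Dr1} V.~Drinfeld, \emph{Quantum groups}, Proc. ICM (Berkeley, 1986), 798--820.
\bibitem[Dr2]{Dr2} V.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.
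\bibitem[Du]{Du} M.~Duflo, \emph{Op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 265--288.
\bibitem[EE]{EE} B.~Enriquez and P.~Etingof, \emph{On the invertibility of quantization functors}, J. Algebra \textbf{289} (2005), 321--345.
\bibitem[EH]{EH} B.~Enriquez and G.~Halbout, \emph{Quantization of coboundary Lie bialgebras}, Ann. of Math. \textbf{171} (2010), 1267--1345.
\bibitem[EdK]{EdK} C.~Esposito and N.~de Kleijn, \emph{Universal deformation formula, formality and actions}, preprint (2017).
\bibitem[EK1]{EK1} P.~Etingof and D.~Kazhdan, \emph{Quantization of Lie bialgebras, I}, Selecta Math. \textbf{2} (1996), 1--41.
\bibitem[EK2]{EK2} P.~Etingof and D.~Kazhdan, \emph{Quantization of Lie bialgebras, II}, Selecta Math. \textbf{4} (1998), 213--231.
\bibitem[EK3]{EK3} P.~Etingof and D.~Kazhdan, \emph{Quantization of Poisson algebraic groups and Poisson homogeneous spaces}, in: Sym\'etries quantiques (Les Houches, 1995), North-Holland, 1998, 935--946.
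\bibitem[EK4]{EK4} P.~Etingof and D.~Kazhdan, \emph{Quantization of Lie bialgebras, VI}, Transform. Groups \textbf{13} (2008), 527--539.
\bibitem[GV]{GV} M.~Gerstenhaber and A.~Voronov, \emph{Homotopy $G$-algebras and moduli space operad}, Int. Math. Res. Not. (1995), 141--153.
\bibitem[GJ]{GJ} E.~Getzler and J.~D.~S.~Jones, \emph{Operads, homotopy algebra and iterated integrals for double loop spaces}, arXiv:hep-th/9403055.
\bibitem[GM]{GM} W.~Goldman and J.~Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.
\bibitem[Ha]{Ha} G.~Halbout, \emph{Formality theorem for Lie bialgebras and quantization of twists and coboundary $r$-matrices}, Adv. Math. \textbf{207} (2006), 617--633.
\bibitem[Hi]{Hi} V.~Hinich, \emph{Tamarkin's proof of Kontsevich formality theorem}, Forum Math. \textbf{15} (2003), 591--614.
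\bibitem[Ko]{Ko} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.
\bibitem[Me]{Me} S.~Merkulov, \emph{Formality theorem for quantizations of Lie bialgebras}, arXiv:math/0612431.
\bibitem[MW]{MW} S.~Merkulov and T.~Willwacher, \emph{Classification of universal formality maps for quantizations of Lie bialgebras}, Compos. Math. \textbf{156} (2020), 2111--2148.
\bibitem[PT]{PT} M.~Pevzner and C.~Torossian, \emph{Isomorphisme de Duflo et la cohomologie tangentielle}, J. Geom. Phys. \textbf{51} (2004), 487--506.
\bibitem[Ta1]{Ta1} D.~Tamarkin, \emph{Another proof of M.~Kontsevich formality theorem}, arXiv:math/9803025.
\bibitem[Ta2]{Ta2} D.~Tamarkin, \emph{Quantization of Lie bialgebras via the formality of the operad of little disks}, Geom. Funct. Anal. \textbf{17} (2007), 537--604.
\bibitem[Wi]{Wi} T.~Willwacher, \emph{A counterexample to the quantizability of modules}, Lett. Math. Phys. \textbf{81} (2007), 265--280.
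\end{thebibliography}

\end{document}
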